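# Cross-validation for change-point regression: consistency and the critical number of folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pein and Shah recommended five-fold cross-validation with absolute error loss for choosing the number of change-points, and left its theory open. We prove that this procedure is consistent under Gaussian errors and under heteroscedastic errors with polynomial tails, even when it searches over all model sizes up to half the sample size $n$. With two folds, a moment of order greater than two is the only tail condition needed. We then determine how many folds may be used. For every fixed signal in Gaussian noise, $V$-fold cross-validation is consistent if and only if $V=o(\log\log n)$. At the critical order we obtain a limit law in terms of a Poisson process. Above it, and in particular for leave-one-out cross-validation, the probability of selecting the true number of change-points tends to zero.

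## 1. Introduction

Many questions in genomics, finance and signal processing come down to counting the abrupt changes in a noisy sequence. The basic model is
$$Y_i=\mu_i+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$
with independent centred errors and a mean that is constant between $K$ change-points. For each candidate number $L$, dynamic programming finds the least squares fit with $L$ change-points (Auger and Lawrence, 1989). The difficulty is to choose $L$. Penalised and multiscale methods do this well (Yao, 1988; Frick, Munk and Sieling, 2014; Verzelen et al., 2023), but must be calibrated to the error distribution. Cross-validation needs no such calibration.

Classical theory gives reason to doubt that it can work. In linear regression, $V$-fold cross-validation retains superfluous variables with probability bounded away from zero, whatever $V$ is (Shao, 1993; Zhang, 1993). For change-point regression, Arlot and Celisse (2011) studied cross-validation as an estimate of prediction error. Zou, Wang and Li (2020) observed that a spurious change-point is placed where the noise is most extreme, and so has a cost of order $\log\log n$. From this they derived consistency of a two-fold scheme with squared error loss. Chen et al. (2024) considered how to control the probability of overestimation.

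Pein and Shah (2025) showed that squared error loss can fail because of a single held-out point next to a large jump, and proposed two remedies. They proved consistency for one of them, a modified two-fold squared error criterion. Their result needs sub-Gaussian errors, $K(\log K)^2=o(\log\log n)$, and a search restricted to $L\le K_{\max}$ with $K_{\max}\log K_{\max}=o((\log\log n)^2)$. The other remedy, five-fold cross-validation with absolute error loss, coped well with heavy tails and heteroscedasticity in simulations. They recommend it as the default and list its theory as an open problem. We know of no consistency result for it, and of no result on how consistency in model (1) depends on the number of folds.

Our first contribution is to prove consistency of the absolute error criterion (Theorem 1). The result allows unequal variances, heavy tails, arbitrarily large jumps and $K=o(\log\log n)$ changes. It also allows $K_{\max}$ of order $n$, so no prior bound on $K$ is needed.

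Our second contribution is to identify exactly which numbers of folds give consistency (Theorems 2 and 3). Cross-validation exposes a spurious change-point only if different training samples put it in different places. They cease to do so when $V$ passes $\log\log n$. Beyond that order, a model with one extra change-point is preferred to the true one with probability tending to one.

Section 2 contains the consistency result and Section 3 the threshold. We conclude with a discussion in Section 4. All proofs are in the supplementary material that follows.

## 2. Consistency with absolute error loss

### 2.1. Setting

Let $0=\tau_0<\tau_1<\dots<\tau_{K+1}=n$, and let $\mu_i=\beta_k$ for $\tau_k<i\le\tau_{k+1}$. Write
$$\Delta_k=|\beta_k-\beta_{k-1}|,\qquad \Delta=\min_{1\le k\le K}\Delta_k,\qquad \lambda=\min_{0\le k\le K}(\tau_{k+1}-\tau_k).$$
Unless stated otherwise, all these quantities may depend on $n$.

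We use the procedure of Pein and Shah (2025, Appendix A). For $2\le V\le n$, the folds are $F_v=\{i\le n:i\equiv v \bmod V\}$, $v=1,\dots,V$. Let $\hat\mu^{v,L}$ be the least squares fit with $L$ change-points to $(Y_i)_{i\notin F_v}$, with ties broken using these observations only. A held-out index $i<n$ receives the fitted value at $i+1$, and a held-out index $n$ receives that at $n-1$. Set
$$\operatorname{CV}(L)=\sum_{v=1}^V\sum_{i\in F_v}\big|Y_i-\hat\mu^{v,L}_i\big|,\qquad \hat K\in\operatorname*{argmin}_{0\le L\le K_{\max}}\operatorname{CV}(L).$$
The final estimate $\hat\mu$ is the least squares fit to all observations with $\hat K$ change-points.

### 2.2. Assumptions and result

Since $\hat K$ is invariant to rescaling the data, we take the noise level to be of order one. Below, $C_0$ and $p>2$ are fixed.

**Assumption 1 (Noise).** The errors are independent, with mean zero, median zero and $\mathbb E|\varepsilon_i|^p\le C_0$. Each has a density that lies between $1/C_0$ and $C_0$ on $[-1/C_0,1/C_0]$.

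The fits estimate means, while absolute error is minimised at the median, so we ask that the two agree. The errors need not be identically distributed.

**Assumption 2 (Signal).** If $K\ge1$, then $\Delta\ge1/C_0$, $\lambda/\log\log n\to\infty$ and $\lambda\Delta^2/(Kq_n)\to\infty$. Here $q_n=\log n$ if the errors are sub-Gaussian with bounded variance proxy, and $q_n=n^{2/p}$ otherwise.

For bounded $K$ and sub-Gaussian errors, the last condition is the usual detectability condition $\lambda\Delta^2/\log n\to\infty$. Theorem 3 of Pein and Shah (2025) has $(\log n)^2$ in place of $\log n$, although it permits small jumps.

When $V\ge3$, a short fitted segment may contain no held-out point and so escape validation. The next assumption is used to show that overfitting cannot hide in such segments.

**Assumption 3 (Tails).** One of the following holds.

(i) $V=2$.

(ii) $\varepsilon_i\sim\mathcal N(0,\sigma_i^2)$, where $1/C_0\le\sigma_i\le1$ and $\sigma_i=1$ on an interval of at least $n/C_0$ indices.

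(iii) $\varepsilon_i=\sigma_i\xi_i$, where $1/C_0\le\sigma_i\le1$, the $\xi_i$ are i.i.d. with a fixed law, and $\mathbb P(|\xi_1|>x)$ is regularly varying with index $-\alpha$ for some $\alpha>p$.

Case (ii) includes every fixed, positive, piecewise constant variance function. Case (iii) includes $t$-distributed errors with more than two degrees of freedom.

**Theorem 1.** *Suppose Assumptions 1–3 hold, $K\le K_{\max}\le n/2-1$, and*
$$(K+1)V=o(\log\log n),\qquad K=o\big((\log\log n)^{p/2-1}\big).\tag{2}$$
*Then $\mathbb P(\hat K=K)\to1$ and $n^{-1}\|\hat\mu-\mu\|_2^2=O_{\mathbb P}((K+1)/n)$.*

The second condition in (2) is redundant if $K$ is bounded or $p\ge4$. The error rate is the one attained when the change-points are known.

## 3. Pitfalls of using many folds

We now show that the restriction on $V$ in (2) is necessary. In this section the signal is *fixed*: $K\ge0$ and the levels $\beta_k$ do not depend on $n$, and $\liminf\lambda/n>0$. The errors are i.i.d. $\mathcal N(0,\sigma^2)$ with $\sigma$ fixed.

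Let $x_1>x_2>\cdots$ be the points of a Poisson process on $\mathbb R$ with intensity $e^{-x}$. Let $\zeta_1,\zeta_2,\dots$ be independent standard normal variables, independent of this process. For $0<\theta<\infty$ define
$$b=\sqrt{2/\theta},\qquad j^*=\operatorname*{argmax}_j\,(x_j+b\zeta_j),\qquad D_\theta=b^{-1}\,\mathbb E(\zeta_{j^*}\mid x_1,x_2,\dots),$$
and set $D_\infty=0$.

**Theorem 2.** *For a fixed signal in Gaussian noise, suppose $V/\log\log n\to\theta\in(0,\infty]$. Then*
$$\frac{\operatorname{CV}(K+1)-\operatorname{CV}(K)}{\sigma\log\log n}\ \xrightarrow{d}\ \sqrt{2/\pi}\,(2D_\theta-1).$$

Informally, the $x_j$ are the heights of the noise peaks that compete for the extra change-point, and removing a fold perturbs them by $b\zeta_j$. The term $-1$ is the in-sample advantage of the overfitted model. The term $2D_\theta$ is the correction made by validation. It is small whenever one peak is so far ahead that nearly all training samples choose it.

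**Theorem 3.** *For a fixed signal in Gaussian noise, let $2\le V\le n$ and $K+1\le K_{\max}\le n/2-1$. Then*
$$\mathbb P(\hat K=K)\to1\quad\text{if and only if}\quad V=o(\log\log n).$$
*If $V/\log\log n\to\infty$, and in particular if $V=n$, then $\mathbb P(\hat K=K)\to0$.*

This agrees with a pattern in the simulations of Pein and Shah (2025, Section S1.2). With $n=202$ and one jump of ten standard deviations, they report overestimation in about 12%, 20%, 26% and 32% of runs for $V=2,5,10$ and $20$.

## 4. Discussion

In change-point regression, the number of folds decides between consistency and failure with probability tending to one. Our results support using a small fixed number. They do not distinguish between, say, two and five folds at a given sample size, since $\log\log n$ grows very slowly.

Theorem 1 does not cover vanishing jumps or a rapidly growing $K$. For $V\ge3$ it also omits tails other than those in Assumption 3. The converse is proved only for Gaussian errors, and it would be interesting to know for which other distributions the same threshold holds.

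---

# Supplementary material

Section S1 studies least squares on one training sample. Theorems 1, 2 and 3 are proved in Sections S2, S3 and S4.

Throughout, $\ell=\log n$, $a=\log\log n$, and $n$ is large. Positive constants $c,C$ may change between occurrences, and "w.h.p." means with probability tending to one. Probability bounds for a single fold are uniform in $v$. By Markov's inequality, a property that holds w.h.p. for each fold therefore holds w.h.p. for at least half of the folds. We often use that a least squares fit is optimal among all step functions with *at most* $L$ change-points.

## S1. Least squares estimation on a training sample

Fix a fold and relabel its training sample as $X_j=\nu_j+e_j$, $j=1,\dots,N$. Its true change-points $0=t_0<\dots<t_{K+1}=N$ are at least $\lambda/3$ apart. For a set $I$ of indices, let $S(I)$ be the sum of the errors on $I$ and $Z(I)=S(I)/\sqrt{|I|}$. Let $G$ be the maximum of $Z(I)^2$ over all intervals of all training samples and of the full sample. Define
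$$\Xi=\sum_{k=1}^K\sup_I\Big(8\Delta_k|S(I)|-\tfrac14\Delta_k^2|I|\Big)_++8\sum_{k=0}^KZ((t_k,t_{k+1}])^2,$$
where the $k$th supremum is over intervals $(t,t_k]$ and $(t_k,t]$.

**Lemma 1.** *Under Assumption 1, for any window of $w$ consecutive errors,*
$$\mathbb P\big(Z(I)^2>x\text{ for some interval $I$ in the window}\big)\le Cwx^{-p/2}.\tag{3}$$
*Moreover, $G=O_{\mathbb P}(q_n)$ and $\mathbb E\,\Xi\le C(K+1)$.*

*Proof.* By the Doob and Marcinkiewicz–Zygmund inequalities, the largest absolute partial sum of $r$ errors has $p$th moment at most $Cr^{p/2}$. Each interval with length in $[2^j,2^{j+1})$ lies in one of $O(w2^{-j})$ windows of length at most $2^{j+2}$. Markov's inequality and summation over $j$ give (3).

A sum over a training interval $I$ is an interval sum of the full sequence minus an interval sum of $(\varepsilon_i)_{i\in F_v}$, each with at most $2|I|$ terms. These $V+1$ sequences have total length $2n$, so (3) gives $G=O_{\mathbb P}(n^{2/p})$. In the sub-Gaussian case a union bound gives $G=O_{\mathbb P}(\ell)$.

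In the $k$th supremum, lengths in $[2^j,2^{j+1})$ contribute at most $(8yM-y^2/4)_+$, where $y=\Delta_k2^{j/2}$ and $\mathbb EM^p\le C$. This has expectation at most $C\min(y,y^{2-p})$, whose sum over $j$ is bounded uniformly in $\Delta_k$. ∎

For a given $L$, let $\delta$ be the fit minus $\nu$. An interval is *pure* if it lies in one true segment. The true change-points cut each fitted segment $A$ into pure *pieces*. Put
$$\operatorname{gain}(A)=\sum_{j\in A}(2e_j\delta_j-\delta_j^2),\qquad \Gamma_L=\sum_A\operatorname{gain}(A)=\|e\|^2-\|e-\delta\|^2.$$
Since $\delta$ is constant on pieces,
$$\operatorname{gain}(A)\le\sum_{\text{pieces }I\text{ of }A}Z(I)^2\le\sum_{j\in A}e_j^2.\tag{4}$$
For pure $A$ we have $\operatorname{gain}(A)=Z(A)^2=\sum_{j\in A}\delta_j^2$. By optimality, for any $r\ge0$ disjoint pure intervals $I$ with $K+2r\le L$, and any $t_k<t\le t_{k+1}$,
$$\Gamma_L\ge\sum_IZ(I)^2,\qquad \Gamma_{K+1}\ge Z((t_k,t])^2.\tag{5}$$

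The next proof starts, like that of Pein and Shah (2025, Theorem 5), by adding the true change-points to the fitted ones.

**Lemma 2.** *Suppose $L\ge K$, and either $K=0$ or $432KG\le\lambda\Delta^2$.*

(i) *Every fitted segment $A$ has $\sum_{j\in A}\delta_j^2\le(8K+1)G$. Each $t_k$ has a fitted change-point, its* anchor, *at a distance $d_k\le\lambda/12$, with $|\delta|\ge\Delta_k/2$ on the interval $I_k$ between them. Every fitted segment that is not pure has an anchor as an endpoint.*

(ii) *Let $\delta_A$ be the value of $\delta$ on $A$ with the smallest modulus. For any collection of fitted segments, $\sum_A\operatorname{gain}(A)\le\sum_A|A|\delta_A^2+\Xi$.*

(iii) *If $L=K$, then $\|\delta\|^2\le\Xi$.*

*Proof.* The case $K=0$ is immediate, so let $K\ge1$.

(i) Let $P$ and $P'$ be the projections for the fitted partition and for its refinement by the true change-points. From the refinement, delete at most $K$ points other than the $t_k$ so that $L$ remain. Each deletion merges two pure intervals and raises the residual sum of squares by at most $2G$. Optimality gives $\|(P'-P)X\|^2\le2KG$. The segments that are not pure have at most $2K$ pieces in total, so also $\|(P'-P)e\|^2\le2KG$. Hence $\|\nu-P\nu\|^2\le8KG$. The two terms of $\delta=Pe-(\nu-P\nu)$ are orthogonal on each $A$, which proves the first claim.

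If $t_k$ is fitted, it is its own anchor. Otherwise $\delta$ jumps by $\Delta_k$ at $t_k$. Let $I_k$ be the adjacent piece with the larger $|\delta|$. Then $d_k=|I_k|\le36KG/\Delta^2\le\lambda/12$. So $I_k$ is not a whole true segment, and its other endpoint is a fitted change-point.

(ii) A segment $A$ with $r$ true change-points in its interior has $r+1$ pieces. Of these, $r$ are sets $I_k$, each first or last in $A$. Thus $r\le2$, and the remaining piece is adjacent to each of them. On $A$ we therefore have $\delta=\delta_A+\sum_{I_k\subset A}\eta_k1_{I_k}$ with $|\eta_k|=\Delta_k$. The normal equation $S(A)=\sum_{j\in A}\delta_j$ gives
$$\operatorname{gain}(A)=|A|\delta_A^2+\sum_{I_k\subset A}\big(2\eta_kS(I_k)-\Delta_k^2d_k\big),$$
and (ii) follows.

(iii) Now all fitted change-points are anchors. The $k$th fitted segment $A_k$ has error $\delta_{A_k}$ on at least half of $(t_k,t_{k+1}]$, so $|\delta_{A_k}|\le\Delta/2$ by (i). Consequently
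$$\langle e,\delta\rangle\le\sum_k|\delta_{A_k}|\,|S((t_k,t_{k+1}])|+2\sum_k\Delta_k|S(I_k)|,$$
$$\|\delta\|^2\ge\tfrac12\sum_k(t_{k+1}-t_k)\delta_{A_k}^2+\tfrac14\sum_k\Delta_k^2d_k.$$
Since $\Gamma_K\ge0$, we obtain $\|\delta\|^2\le4\langle e,\delta\rangle-\|\delta\|^2\le\Xi$. ∎

## S2. Proof of Theorem 1

We first compare the criterion with the loss at the indices that validation can see. We then show that this loss is large for all $L\ne K$ simultaneously.

A training index is *visible* if its predecessor in the original sequence is held out and is not a change-point. Every $(V-1)$th training index is visible, except possibly some of $t_0+1,\dots,t_K+1$. With $\rho(x)=\min(x^2,|x|)$, define the *visible loss*
$$R_v(L)=\sum_{j\text{ visible}}\rho(\delta_j)+1_{\{n\in F_v\}}\rho(\delta_N),\qquad R(L)=\sum_vR_v(L).$$
Let $\operatorname{CV}^\circ=\sum_i|Y_i-\mu_{i+1}|$, where $\mu_{n+1}=\mu_n$.

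**Lemma 3.** *Suppose Assumption 1 holds and $\lambda/V\to\infty$. There are non-negative variables $E_L$ and $\Upsilon$, with $\mathbb EE_L^{p/2}\le CV^{p/2}$ and $\mathbb E\Upsilon\le CKV$, such that for all $L$,*
$$cR(L)-CE_L-\Upsilon\le\operatorname{CV}(L)-\operatorname{CV}^\circ\le CR(L)+CE_L+\Upsilon.$$

*Proof.* A held-out index $i\notin\{\tau_1,\dots,\tau_K\}$ with fitted error $x$ contributes $|\varepsilon_i-x|-|\varepsilon_i|$. Given the training sample, this has mean $\int_0^x\{2\mathbb P(\varepsilon_i\le y)-1\}\,dy\asymp\rho(x)$. Its centred version has $L_p$ norm at most $C\min(|x|,1)\le C\rho(x)^{1/2}$. By the Marcinkiewicz–Zygmund and Minkowski inequalities, the centred sum for fold $v$ equals $R_v(L)^{1/2}N_{v,L}$ with $\mathbb E|N_{v,L}|^p\le C$. Put $E_L=\sum_vN_{v,L}^2$, which has the stated moment by Minkowski's inequality. The centred sums total at most $(R(L)E_L)^{1/2}$ in modulus.

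The index $\tau_k$ contributes at most $|x|$ in modulus, where $x=\delta_{t_k+1}$ in the fold containing $\tau_k$. Fix a large integer $r$, put $w=(r+2)V$, and let $R^{(k)}$ be that fold's visible loss on $(t_k,t_k+2w]$. Suppose the fitted segment containing $t_k+1$ ends at $t$.

If $t\ge t_k+w$, the error $x$ recurs at $r$ visible indices, so $|x|\le1+R^{(k)}/r$. Otherwise, let $x'=\delta_{t+1}$. Moving $t$ to the next segment cannot improve the fit, so $|e_t-x|\le|e_t-x'|$ and $|x|\le|x'|+2|e_t|$. If the next segment has length at least $w$, then $|x'|\le1+R^{(k)}/r$. If not, it is pure and $x'$ is an average of errors in the window. In all cases
$$|x|\le1+R^{(k)}/r+3\sum_{t_k<j\le t_k+2w}|e_j|.$$
As $\sum_kR^{(k)}\le R(L)$, taking $r$ large completes the proof. ∎

Fix $\gamma\in(2/p,1)$. Under Assumption 3(ii), take $p=6$ and $\gamma=1/2$.

**Lemma 4.** *Under the conditions of Theorem 1, w.h.p. $R(L)\ge ca\max(1,L-K)^\gamma$ for all $L\le K_{\max}$ with $L\ne K$.*

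*Proof.* By Lemma 1, we may assume that Lemma 2 applies in every fold and that the sum of the variables $\Xi$ over the folds is $o(a)$. Write $J=L-K$ and $R_v=R_v(L)$.

**Step 1: $L<K$.** In each fold, one of the disjoint windows $(t_k-\lambda/6,t_k+\lambda/6)$ contains no fitted change-point. On one half of it, $|\delta|\ge\Delta/2$. Hence $R_v\ge c\lambda/V$ and $R(L)\ge ca$.

**Step 2: Long and short segments.** Let $J\ge1$. Count $0$ and $N$ as anchors, and call the other $J$ fitted change-points *spare*. A fitted segment is *short* if it has fewer than $a$ indices, and *long* otherwise. With $Q=\sum_{A\text{ long}}|A|\delta_A^2$, we have
$$\Gamma_L\le Q+\Xi+\sum_{A\text{ short}}\operatorname{gain}(A),\qquad R_v\ge\frac{\min(Q,\sqrt{aQ})}{2V},\qquad d_k\le CV(R_v+1).\tag{6}$$
The first bound is Lemma 2(ii). For the second, a long segment has at least $|A|/(2V)$ visible indices, and $|A|\rho(\delta_A)\ge\min(q,\sqrt{aq})$ with $q=|A|\delta_A^2$. This function of $q$ is subadditive. The third holds because $|\delta|\ge\Delta/2$ on $I_k$.

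Anchors are more than $2a$ apart. So every short segment has a spare endpoint, and there are at most $2J$ short segments. Call a maximal sequence of consecutive short segments a *run*. A run is *tied* if one of its segments has an anchor as an endpoint, and *free* otherwise. Tied runs lie within $\max_kd_k+2Ja$ of $\{t_0,\dots,t_{K+1}\}$. A free run of $r$ segments consists of pure segments and uses $r+1$ spare points.

**Step 3: $J=1$.** In the longest true segment, consider the blocks $(t_k+2^j,t_k+2^{j+1}]$ with $n^{1/4}\le2^j\le n^{1/2}$. There are at least $c\ell$ of them, and they are independent. By the Berry–Esseen theorem, each block sum exceeds $\sqrt a$ standard deviations with probability at least $c(a\ell)^{-1/2}$. So w.h.p. one does, and (5), applied at the two ends of that block, gives $\Gamma_{K+1}\ge ca$.

Suppose $R_v\le a/V$. There is no free run, so all short segments lie within $Ca$ of some $t_k$. By (3) and (4), their gain is $O_{\mathbb P}(\{(K+1)a\}^{2/p})$, which is $o_{\mathbb P}(a)$ by (2). Then (6) gives $Q\ge ca$. Thus each fold has $R_v\ge ca/V$ w.h.p., and so $R(K+1)\ge ca$ w.h.p.

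**Step 4: Large $J$.** Here one fold suffices. A *pattern* is a sequence of at most three adjacent intervals $I$, each shorter than $V$, and its *value* is $\sum_IZ(I)^2$. Let $m(z)$ be the largest number of disjoint patterns with value above $z^2$. We claim that if $J\ge80(K+1)$, $0<s\le1$, $z\ge0$ and $m(z)\le J/40$, then
$$R_v\ge s^2\min\Big\{\frac J{40V},\ \#\{j\text{ visible}:|e_j|>z+2s\}\Big\}.\tag{7}$$

Suppose $R_v<s^2J/(40V)$. Divide the fitted segments into consecutive groups of five, and discard the groups containing some $t_k+1$, $0\le k\le K$. At least $J/10$ groups remain, all pure. At least $J/20$ of them have visible loss at most $s^2/(2V)$.

Call a segment *hidden* if it has no visible index. In these groups, hidden segments are shorter than $V$. Every other segment $A$ has at least $|A|/(2V)$ visible indices, so the other segments of a group have total gain at most $s^2$. In each group choose three consecutive segments, centred at a hidden one if possible, and otherwise the middle three. The hidden members of the triple, if any, form a pattern. Hence at least $J/40\ge2$ triples have gain at most $z^2+s^2$.

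Given any $j$, take such a triple not containing $j$ and replace the fit on it by the true level. This frees two change-points, which can be used to fit $X_j$ exactly. By optimality, $(e_j-\delta_j)^2\le z^2+s^2$. So $|e_j|>z+2s$ implies $|\delta_j|>s$, proving (7).

If $V=2$, the retained groups have no hidden segments, so (7) holds with $z=0$ regardless of $m(0)$. Taking $s=1/(4C_0)$ shows that w.h.p. $R_v\ge cJ$ for all $J\ge80(K+1)$.

In the other two cases take $s=1/\ell$, and let $J'$ be the largest power of two not exceeding $J$.

- In case (ii), put $z^2=2\log(n/J')+6a$. There are at most $3nV^3$ patterns, each with value stochastically dominated by $\chi^2_3$.
- In case (iii), put $z=\sqrt{3V}\,y$, where $y$ is the upper $J'/(n\ell^3)$ quantile of $|\xi_1|$. A pattern with value above $z^2$ contains an index with $|e_j|>y$.

In both cases $\mathbb Em(z)\le J'\ell^{-2}$. The count in (7) has mean at least $2J'\ell^{-4}$, by the Gaussian tail bound or by Potter's bounds for regularly varying functions. Put $J_0=\ell^{7/(1-\gamma)}$. Apply the Markov and Chernoff inequalities to the $O(\ell)$ values of $J'\ge J_0/2$. It follows that w.h.p. $R_v\ge cJ\ell^{-6}\ge aJ^\gamma$ for all $J\ge J_0$.

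**Step 5: The remaining $J\ge2$ in case (i).** Each error exceeds $1/(2C_0)$ with probability at least $c$. So w.h.p. this happens throughout some pure interval of length $c\ell$, and (5) gives $\Gamma_L\ge c\ell$ for all $J\ge2$.

Apart from singletons $\{t_k+1\}$, every fitted segment has at least half of its indices visible. Lemma 2(ii) therefore gives
$$\Gamma_L\le2(R_v+R_v^2)+\sum_{k=0}^Ke_{t_k+1}^2+\Xi.$$
Hence w.h.p. $R_v\ge c\sqrt\ell$ for all $J\ge2$. This suffices for $J\le\sqrt\ell$, and Step 4 covers larger $J$.

**Step 6: $2\le J\le J_0$ in case (ii).** We show that short segments cannot account for the optimal gain. This reflects the known fact that Gaussian scan statistics are maximised on intervals of logarithmic length (Siegmund and Venkatraman, 1995; Kabluchko and Wang, 2014). Put $y_J=2\log(n/J)+a/5$. For each fold, the following hold w.h.p., simultaneously for $2\le J\le J_0$.

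(a) *$\Gamma_L\ge\lfloor J/2\rfloor(y_J+a/5)$.*

Let $z^2=y_J+a/5$ and $w=\lfloor\ell^{4/5}\rfloor$, and write $\bar\Phi$ for the standard normal tail. Take $cn/w$ disjoint pure blocks of length $w$ with unit variances. For distinct intervals in a block, $Z(I)$ and $Z(I')$ have correlation at most $1-1/(2w)$. Considering their sum shows that both exceed $z$ with probability at most $\bar\Phi(z)e^{-z^2/(8w)}$. By Bonferroni's inequality, a block contains an interval with $Z(I)>z$ with probability at least $w^2\bar\Phi(z)/4$. The expected number of such blocks is at least $cJ\ell^{1/10}$. Chernoff's inequality, a sum over $J$ and (5) give (a).

(b) *The sum of $(\sum_IZ(I)^2-y_J)_+$, over all single intervals and adjacent pairs of intervals shorter than $a$, is at most $2J$.*

Domination by $\chi^2_2$ bounds the expectation by $4a^2J\ell^{-1/10}$. Apply Markov's inequality at the $O(a)$ powers of two up to $2J_0$, and use monotonicity in $J$.

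(c) *For every $w\ge a$, all intervals within distance $w$ of some $t_k$ have $Z(I)^2\le C\log w$.*

This is a union bound.

Suppose $R_v\le Ja/V$, so that tied runs lie within $CJa$ of the $t_k$. Let them contain $r$ segments in all. By (4) and (c), these have gain at most $Cr\log(Ja)$. They use at least $r/2$ spare points. The free runs can therefore be divided into $M\le(J-r/2)/2$ single segments and adjacent pairs, whose gain is at most $My_J+2J$ by (b).

We always have $M\le\lfloor J/2\rfloor$, and $M\le\lfloor J/2\rfloor-r/8$ if $r\ge4$. Since $y_J\ge\ell$ and $\log(Ja)=O(a)$,
$$\sum_{A\text{ short}}\operatorname{gain}(A)\le\lfloor J/2\rfloor y_J+2J+C\log(Ja).$$
With (a) and (6), this gives $Q\ge Ja/20$. Thus for each fold, w.h.p. $R_v\ge ca\sqrt J/V$ for all $2\le J\le J_0$. Summing over half of the folds gives the required bound.

**Step 7: $2\le J\le J_0$ in case (iii).** Let $M_1\ge M_2$ be the two largest $|\varepsilon_i|$, with $M_1$ attained at $i^*$. If $y$ is the upper $1/n$ quantile of $|\xi_1|$, then $\sum_i\mathbb P(|\varepsilon_i|>xy)\sim x^{-\alpha}n^{-1}\sum_i\sigma_i^\alpha$. So along subsequences the points $|\varepsilon_i|/y$ converge to a Poisson process with continuous intensity. As $y=n^{1/\alpha+o(1)}$, w.h.p.
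$$M_1^2-M_2^2\ge n^{5/(3\alpha)}.\tag{8}$$

Call $i$ an *outlier* if $|\varepsilon_i|>n^{2/(3\alpha)}$. This has probability $n^{-2/3+o(1)}$. Hence w.h.p. no outlier lies within $n^{1/4}$ of another outlier or of $\{\tau_0,\dots,\tau_{K+1}\}$.

Take the fold containing $i^*-1$, in which $i^*$ is visible, and suppose $R_v\le n^{1/(4\alpha)}$. By Step 2, $Q\le n^{1/\alpha}$, tied runs contain no outlier, and each of the at most $r=\lfloor J/2\rfloor$ free runs contains at most one. No run contains $i^*$, since otherwise $|\delta|\ge M_1/(2a)$ at a visible index. Let $e_{(1)}^2\ge e_{(2)}^2\ge\cdots$ be the ordered squared training errors. Then (4)–(6) give
$$\sum_{j=1}^{r}e_{(j)}^2\le\Gamma_L\le\sum_{j=2}^{r+1}e_{(j)}^2+n^{4/(3\alpha)+o(1)},$$
contradicting (8). Hence $R(L)>n^{1/(4\alpha)}\ge aJ^\gamma$. ∎

*Proof of Theorem 1.* Lemmas 1, 2(iii) and 3 show that $\operatorname{CV}(K)-\operatorname{CV}^\circ$ and $\Upsilon$ are $O_{\mathbb P}((K+1)V)=o_{\mathbb P}(a)$. For fixed $\eta>0$,
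$$\sum_{L\ne K}\mathbb P\big(E_L>\eta a\max(1,L-K)^\gamma\big)\le C\Big(\frac V{\eta a}\Big)^{p/2}\Big(K+\sum_{J\ge1}J^{-\gamma p/2}\Big)\to0.$$
By Lemmas 3 and 4, w.h.p. $\operatorname{CV}(L)-\operatorname{CV}^\circ\ge ca$ for all $L\neq K$, so $\hat K=K$. The error bound follows from Lemmas 1 and 2(iii), whose proofs apply to the full sample. ∎

## S3. Proof of Theorem 2

The extra change-point is placed near a peak of an Ornstein–Uhlenbeck process. For moderate $V$ we follow each fold through a Gaussian coupling. For large $V$ there are too many folds to bound their errors separately, and we use Lemma 5 with a change of measure instead.

Take $\sigma=1$. Put $\psi_i=\operatorname{sign}\varepsilon_i$, $\kappa=\sqrt{2/\pi}$ and $h=\log a$. We have
$$|\varepsilon_i-x|-|\varepsilon_i|=-\psi_ix+r_i(x),\qquad 0\le r_i(x)\le2|x|1_{\{|\varepsilon_i|\le|x|\}}.\tag{9}$$
Here $\mathbb Er_i(x)\le Cx^2$ and $\mathbb Er_i(x)^2\le C|x|^3$, and $\mathbb Er_i(x)\sim\kappa x^2/2$ as $x\to0$.

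The following bound does not depend on $V$. Like the bounds of Kearns and Ron (1999), it uses empirical risk minimisation in place of stability of the fitted values.

**Lemma 5.** *Let $\varepsilon$ be standard normal in $\mathbb R^n$ and $\mathcal D\subset\mathbb R^n$ be compact. Let $\hat g^v$ be a function of $(\varepsilon_i)_{i\notin F_v}$ that minimises $\sum_{i\notin F_v}(\varepsilon_i-g_i)^2$ over $g\in\mathcal D$. Put $\mathcal W=\mathbb E\sup_{\mathcal D}|\langle\varepsilon,g\rangle|$ and $\Lambda=\sum_i\sup_{\mathcal D}g_i^2$. Then, for a universal constant $C$,*
$$\mathbb E\Big|\sum_v\sum_{i\in F_v}\big(|\varepsilon_i-\hat g^v_i|-|\varepsilon_i|\big)\Big|\le C(\mathcal W+\Lambda).$$

*Proof.* The remainders in (9) have total expectation at most $C\Lambda$. It remains to bound $\sum_v\langle\psi,\hat g^v\rangle_v$, where the subscript restricts the inner product to $F_v$.

Let $g^*$ minimise $\|\varepsilon-g\|^2$ over $\mathcal D$. Since $\mathbb E(\varepsilon\mid\psi)=\kappa\psi$, Jensen's inequality gives $\kappa\mathbb E|\langle\psi,g^*\rangle|\le\mathcal W$.

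Let $T_v(g)\ge0$ be the training sum of squares at $g$ minus its minimum, and define the convex function
$$B_v(y)=\sup_{g\in\mathcal D}\big\{2\langle y,g-\hat g^v\rangle_v-T_v(g)\big\}\ge0.$$
With $\Lambda_v=\sum_{i\in F_v}\sup_{\mathcal D}g_i^2$, optimality of $g^*$ gives
$$B_v(\varepsilon)+T_v(g^*)\le2\langle\varepsilon,g^*-\hat g^v\rangle_v+\Lambda_v.$$
By the definition of $B_v$,
$$2\kappa|\langle\psi,g^*-\hat g^v\rangle_v|\le B_v(\kappa\psi)+B_v(-\kappa\psi)+T_v(g^*).$$
Given the training sample, Jensen's inequality and symmetry yield $\mathbb EB_v(\pm\kappa\psi)\le\mathbb EB_v(\varepsilon)$. Also $\mathbb E\langle\varepsilon,\hat g^v\rangle_v=0$. Therefore
$$\kappa\,\mathbb E|\langle\psi,g^*-\hat g^v\rangle_v|\le2\,\mathbb E\langle\varepsilon,g^*\rangle_v+\Lambda_v.$$
The right-hand sides sum to at most $2\mathcal W+\Lambda$. ∎

Next let $\omega=\exp(\ell^{1/4})$. Let $\mathbb T$ consist of $2(K+1)$ copies of $[\log\omega,\log(n/\omega)]$, regarded as infinitely far apart, with total length $T\asymp\ell$. An *OU process* on $\mathbb T$ is a centred Gaussian process with covariance $e^{-|s-s'|/2}$. Let $u>1$ solve $Tu\varphi(u)=1$, where $\varphi$ is the standard normal density. Then $u^2\sim2a$.

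We use two classical facts about an OU process $U$ (Darling and Erdős, 1956; Pickands, 1969). For fixed $c>0$ and $x$,
$$\mathbb P\Big(\max_{[0,1]}|U|>z\Big)\sim z\varphi(z)\ \ (z\to\infty),\qquad \mathbb P\Big(\max_{[0,cT]}|U|\le u+x/u\Big)\to\exp(-ce^{-x}).\tag{10}$$

The *height* of $s\in\mathbb T$ is $u(|U(s)|-u)$. A *peak* is a point of maximal height within distance one. List the peaks as $s_1,s_2,\dots$, with heights $x_{n,1}>x_{n,2}>\cdots$. The *depth* of $s$ is $x_{n,1}$ minus its height. Cut $\mathbb T$ into unit *cells*. The next lemma is standard extreme value theory, stated in the form we need.

**Lemma 6.**

(i) *There is $\Theta=O_{\mathbb P}(1)$ such that, for all $r\ge0$, at most $\Theta e^{2r}$ cells contain a point of depth at most $r$.*

(ii) *For fixed $y$, w.h.p. the points of height at least $-y$ form clusters of diameter at most $h/u^2$, at least $a$ apart, with $U$ of constant sign on each. For a time $2/u^2$ after the start of each cluster, the height stays above $-\log h$.*

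(iii) *For fixed $M$, $(x_{n,j})_{j\le M}$ converges in distribution to $(x_j)_{j\le M}$.*

*Proof.* (i) The expected number of cells reaching height $-r$ is at most $Ce^r$. For $r\le u^2/2$ this follows from (10), and otherwise from $T\le e^r$. Sum over integers $r$ with weights $e^{-2r}$, and use $x_{n,1}=O_{\mathbb P}(1)$.

(ii) Put $z=u-y/u$. On each copy, take the first time that $|U|\ge z$, wait for time $a$, and repeat. This gives $O_{\mathbb P}(1)$ stopping times, w.h.p. none within distance one of an end of $\mathbb T$. At time $r$ after one of them, $U=e^{-r/2}(\pm z+\mathsf B(q))$, where $q=e^r-1$ and $\mathsf B$ is a Brownian motion. So $|U|\ge z$ requires $|\mathsf B(q)|\ge z\min(q,\sqrt q)/3$. The probability of this for some $r\in[h/u^2,2a]$ is at most $2e^{-ch}+Cae^{-cz^2}\to0$. The same representation shows that $U$ changes by $O_{\mathbb P}(\sqrt h/u)$ in time $h/u^2$, and by $O_{\mathbb P}(1/u)$ in time $2/u^2$.

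(iii) Cut $\mathbb T$ into $M'$ equal intervals. By (10) and the exponential mixing of $U$, their maximal heights are asymptotically independent, with distribution function $\exp(-e^{-x}/M')$. At time $a$ after each stopping time in (ii), the law of $U$ is within $o(1)$ of the stationary law in total variation. So the probability that some interval contains two clusters is $O(1/M')+o(1)$. Letting $M'\to\infty$ gives the Poisson limit above each fixed height $-y$. ∎

*Proof of Theorem 2.* By passing to subsequences, we may treat the ranges of $V$ below separately.

**Step 1: The shape of the fits.** All $O_{\mathbb P}$ and $o_{\mathbb P}$ bounds in this step hold simultaneously for all folds. Lemma 2 applies w.h.p., since $G=O_{\mathbb P}(\ell)$.

We first show that $d_k=O_{\mathbb P}(1)$ for $L\in\{K,K+1\}$. Over all folds, the training intervals within distance $w$ of some $t_k$ give only $O(w^3)$ distinct sets of original indices. By a union bound, they satisfy $Z(I)^2\le\Theta'+10\log w$ for all $w\ge1$, with $\Theta'=O_{\mathbb P}(1)$. So either $d_k=O_{\mathbb P}(1)$ or the mean error $\bar e$ on $I_k$ has $|\bar e|\le\Delta/8$.

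In the latter case, let $A$ be the fitted segment on the other side of the anchor. Let $x$ and $x'$ be the values of $\delta$ on $I_k$ and on the adjacent piece of $A$. Moving $I_k$ to $A$ cannot improve the fit, so $|x'|\ge|x|-2|\bar e|\ge\Delta/4$. By Lemma 2(i), that piece has length $O_{\mathbb P}(\ell)$. Hence $A$ is pure and $|A|\Delta^2/16\le Z(A)^2$. Using the true level on $I_k\cup A$ cannot improve the fit either, so
$$d_k\Delta^2/8\le d_k(x^2-2\bar ex)\le Z(A)^2.$$
Thus $w=d_k+|A|$ satisfies $w\le C(\Theta'+10\log w)$, and again $d_k=O_{\mathbb P}(1)$.

From now on we use the original indices. An *end interval* is an initial or final interval of a true segment. Let $\mathcal I$ be the set of end intervals with length in $[\omega,n/\omega]$. Identify $I\in\mathcal I$ with the point $\log|I|$ in the copy belonging to its end. Write $Z^{-v}(I)=Z(I\setminus F_v)$.

Consider the end intervals at one end with length $t\in[2^j,2^{j+1})$, and put $V_t=\min(V,t)$. At most $2V_t$ folds meet them, each in at most $3t/V_t$ points. The Gaussian maximal inequality and a union bound with weights $(j+1)^{-2}$ give, uniformly over end intervals,
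$$\frac{|S(I\cap F_v)|}{\sqrt t}=O_{\mathbb P}(1)\Big\{\frac{\log(2+V_t\log t)}{V_t}\Big\}^{1/2}.$$
This is $O_{\mathbb P}(1)$, because $V\ge ca$. Embedding the partial sums in Brownian motions and using (10), we have $\max_{\mathcal I}|Z|=u+O_{\mathbb P}(1/u)$. It follows that
$$\max_{v}\max_{I\in\mathcal I}|Z^{-v}(I)-Z(I)|=\begin{cases}O_{\mathbb P}(1)&\text{in all cases},\\ o_{\mathbb P}(1/u)&\text{if }V>a^3.\end{cases}\tag{11}$$
For end intervals outside $\mathcal I$, $\log t$ lies in ranges of length $O(\ell^{1/4})$. There $Z^{-v}(I)^2\le(1/2+o_{\mathbb P}(1))a$, and $Z^{-v}(I)^2=O_{\mathbb P}(\log a)$ if $t\le a$.

Given the anchors, the spare point of the fit with $L=K+1$ is the best split of a segment between two anchors. Suppose this segment has $N'$ training indices and is split at distance $t\le N'/2$ from its nearer end. The residual sum of squares falls by
$$\frac{N'}{t(N'-t)}\Big(\Sigma_1-\frac t{N'}\Sigma_2\Big)^2,$$
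where $\Sigma_1$ and $\Sigma_2$ are the sums of $Y_i-\beta_k$ over the $t$ and the $N'$ indices. For the corresponding end interval $I$, we have $\Sigma_1=S(I\setminus F_v)+O_{\mathbb P}(1)$ and $t=|I\setminus F_v|+O_{\mathbb P}(1)$. Also $\Sigma_2=O_{\mathbb P}(\sqrt n)$. The fall is therefore $(|Z^{-v}(I)|+o_{\mathbb P}(\omega^{-1/3}))^2$ for $I\in\mathcal I$, and at most $(1+o_{\mathbb P}(1))a$ otherwise. Since $u^2\sim2a$, w.h.p. every fold splits off some $\hat I_v\in\mathcal I$ with
$$|Z^{-v}(\hat I_v)|\ge\max_{\mathcal I}|Z^{-v}|-\omega^{-1/3}.\tag{12}$$

Let $\hat s_v\in\mathbb T$ correspond to $\hat I_v$, and let $\varsigma_v$ be the sign of $Z^{-v}(\hat I_v)$. By (11), both $Z^{-v}(\hat I_v)$ and $Z(\hat I_v)$ equal $\varsigma_vu+O_{\mathbb P}(1)$. Hence w.h.p. every fit is *regular*, meaning that:

- its anchors are within $h$ of the $\tau_k$;
- the error in the level of its extra segment is within $h|\hat I_v|^{-1/2}$ of $\varsigma_vu|\hat I_v|^{-1/2}$;
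- its other levels are within $hn^{-1/2}$ of the true ones.

Regularity depends on the training sample only. The fits with $L=K$ have the first and third properties w.h.p. The errors of all step functions with $K$ changes and those two properties form a class $\mathcal D$ with $\mathcal W+\Lambda=O(h^2)$. Apply Lemma 5, taking $\hat g^v$ to be the error of the actual fit whenever this lies in $\mathcal D$. We obtain
$$\operatorname{CV}(K)-\sum_i|\varepsilon_i|=O_{\mathbb P}(h^2)=o_{\mathbb P}(a).$$
It remains to find the limit of $\Omega/a$, where $\Omega=\operatorname{CV}(K+1)-\sum_i|Y_i-\mu_i|$.

**Step 2: Coupling for $V\le a^3$.** By Zaitsev (1998), the first $n$ partial sums of i.i.d. centred vectors with a finite exponential moment can be coupled to a Brownian motion with the same covariance, with maximal error at most $C\log n$ outside an event of probability $1/n$. Apply this to $(\varepsilon_i,\psi_i)$, independently for each fold and each end. As $\mathbb E\varepsilon_i\psi_i=\kappa$, we obtain independent OU processes $U_v,H_v$ such that, uniformly in $v$ and $I\in\mathcal I$, with $s=\log|I|$,
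$$Z(I\cap F_v)=U_v(s)+o_{\mathbb P}(\omega^{-1/3}),$$
$$\Psi_v(I):=|I\cap F_v|^{-1/2}\sum_{i\in I\cap F_v}\psi_i=\kappa U_v(s)+\sqrt{1-\kappa^2}\,H_v(s)+o_{\mathbb P}(\omega^{-1/3}).$$

Put $U=V^{-1/2}\sum_vU_v$, $W_v=U_v-U/\sqrt V$ and $b_n=u/\sqrt V$. The OU process $U$ approximates $Z$ and is independent of all $W_v$ and $H_v$. We may write $W_v=\tilde W_v-V^{-1}\sum_{v'}\tilde W_{v'}$, with independent OU processes $\tilde W_v$ that are independent of $U$ and the $H_v$.

The training statistic $Z^{-v}$ is approximated by $(\sqrt VU-U_v)/\sqrt{V-1}$. By (12), $\hat s_v$ therefore maximises
$$\Big|uU-\frac V{V-1}\,b_nW_v\Big|\tag{13}$$
over $\mathbb T$, up to an error that is $o_{\mathbb P}(1)$ uniformly in $v$.

Fix $y>0$. Call a fold *$y$-bad* if, for some integer $r\ge0$, $|W_v|$ exceeds $(y+r)/(3b_n)$ somewhere in a cell that contains a point of depth below $y+r+1$. Comparing (13) at $\hat s_v$ and $s_1$ shows that w.h.p. $\hat s_v$ has depth below $y$ for every fold that is not $y$-bad. By Lemma 6(i) and (10),
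$$\mathbb P(v\text{ is $y$-bad}\mid U)\le C\Theta\sum_{r\ge0}\exp\big\{2(y+r)-c(y+r)^2/b_n^2\big\}.\tag{14}$$

**Step 3: The range $V\le a^{1.1}$.** We expand the contribution of each regular fit to $\Omega$, conditionally on its training sample. Indices within $h+1$ of the $\tau_k$ contribute $O(h)$ over all folds. The other indices of $F_v\setminus\hat I_v$ contribute a sum with mean and variance $O(h^2/V)$.

On $F_v\cap\hat I_v$ we use (9). The linear terms sum to $-\varsigma_vb_n(1+O(h/u))\Psi_v(\hat I_v)$, where $\Psi_v(\hat I_v)$ has mean zero and variance one. The remainders have total mean $(1+o(1))\kappa b_n^2/2$ and variance $o(\omega^{-1/3})$. Summing the errors in $L_1$ and using $h\sqrt V=o(a)$, we get
$$\Omega=\frac{\kappa u^2}2-b_n\sum_v\varsigma_v\Psi_v(\hat I_v)+o_{\mathbb P}(a).$$

Put $M_v=\kappa W_v+\sqrt{1-\kappa^2}H_v$, which is independent of $U$. Up to the coupling error, $\Psi_v=\kappa U/\sqrt V+M_v$. Since $\varsigma_vU(\hat s_v)=u+O_{\mathbb P}(1)$ uniformly in $v$,
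$$\Omega=-\frac{\kappa u^2}2-b_n\sum_v\varsigma_vM_v(\hat s_v)+o_{\mathbb P}(a),\qquad\sum_vM_v(\hat s_v)^2=O_{\mathbb P}(V).\tag{15}$$

*Case $\theta=\infty$.* Here $b_n\to0$. By Lemma 6(iii), it suffices to work on the event $x_{n,1}-x_{n,2}>y$ for a small fixed $y$. As $V=u^2/b_n^2$, (14) shows that $o_{\mathbb P}(u^2)$ folds are $y$-bad. By Lemma 6(ii), the others have $\hat s_v$ within $h/u^2$ of $s_1$, and $\varsigma_v=\operatorname{sign}U(s_1)$.

In (15), replace every $\varsigma_vM_v(\hat s_v)$ by $\operatorname{sign}(U(s_1))M_v(s_1)$. By the Cauchy–Schwarz inequality, the bad folds cause an error $b_n\,o_{\mathbb P}(u)\sqrt V=o_{\mathbb P}(a)$. Given $U$, the oscillation of $M_v$ within $h/u^2$ of $s_1$ has mean $O(\sqrt h/u)$. So the other folds cause an error $O_{\mathbb P}(\sqrt{hV})=o_{\mathbb P}(a)$. Finally, $b_n\sum_vM_v(s_1)=O_{\mathbb P}(u)$. Thus $\Omega/a\to-\kappa$ in probability.

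*Case $\theta<\infty$.* Here $b_n\to b$. Fix $M$. For $j\le M$ put $\zeta_{jv}=-\operatorname{sign}(U(s_j))\tilde W_v(s_j)$, and let $j(v)$ maximise $x_{n,j}+b\zeta_{jv}$ over $j\le M$. Given $U$, the vectors $(\zeta_{jv},H_v(s_j))_{j\le M}$ are i.i.d. Gaussian over $v$. Their covariance tends to the identity by Lemma 6(ii), and $V^{-1}\sum_v\tilde W_v(s_j)=o_{\mathbb P}(1)$. The law of large numbers and Lemma 6(iii) give
$$-\frac1V\sum_v\operatorname{sign}(U(s_{j(v)}))\,M_v(s_{j(v)})\ \xrightarrow{d}\ \kappa\,\mathbb E(\zeta_{j^*_M}\mid x_1,x_2,\dots),\tag{16}$$
where $j^*_M$ maximises $x_j+b\zeta_j$ over $j\le M$.

The maximum of (13) over the $j$th cluster is $u^2+x_{n,j}+b\zeta_{jv}+o_{\mathbb P}(1)$. So among the folds with $\hat s_v$ in one of the first $M$ clusters, all but $o_{\mathbb P}(V)$ choose cluster $j(v)$. The oscillation of $M_v$ on these clusters has mean $o(1)$. By (14) and Lemma 6, the fraction of remaining folds is arbitrarily small in probability, if first $y$ and then $M$ is chosen large.

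Almost surely $x_j\sim-\log j$. Hence
$$\mathbb E\Big(\sum_j\zeta_j^2\,1\{x_j+b\zeta_j\ge x_1+b\zeta_1\}\ \Big|\ x_1,x_2,\dots\Big)<\infty.\tag{17}$$
The sum in (17) dominates every $\zeta_{j^*_M}^2$. So the right side of (16) tends to $\kappa bD_\theta$ as $M\to\infty$, and the limit laws of $V^{-1}\sum_vM_v(s_{j(v)})^2$ are tight in $M$. By this, (15) and the Cauchy–Schwarz inequality, the exceptional folds are negligible as $M\to\infty$. Therefore $-V^{-1}\sum_v\varsigma_vM_v(\hat s_v)\to\kappa bD_\theta$ in distribution. Since $b_nV=u^2/b_n$, (15) yields $\Omega/a\to\kappa(2D_\theta-1)$.

**Step 4: The range $V>a^{1.1}$.** If $V\le a^3$, (14) shows that for each fixed $y$, w.h.p. no fold is $y$-bad. If $V>a^3$, define $U$ by the Brownian embedding of the full partial sums, and use (11) and (12). In both cases, w.h.p. all $\hat s_v$ lie in the cluster of $s_1$.

Let $\mathcal I_0$ consist of the $O(Tu^2)$ intervals in $\mathcal I$ with length $\lceil e^{j/u^2}\rceil$ for an integer $j$. For $I\in\mathcal I_0$ and $\varsigma=\pm1$, let $m=\varsigma u|I|^{-1/2}1_I$. Let $\mathcal F_m$ be the class of step functions obtained from $\mu+m$ by:

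- moving each $\tau_k$ by at most $h$, and the extra change-point by at most $2h|I|/u^2$;
- changing the level on $I$ by at most $2h|I|^{-1/2}$, and the other levels by at most $hn^{-1/2}$.

By Step 1 and Lemma 6(ii), w.h.p. at least one of the events
$$\mathcal A_m=\big\{\varsigma Z(I)\ge u-(\log h)/u,\ \ \hat\mu^{v,K+1}\in\mathcal F_m\text{ for all }v\big\}$$
occurs. We regard these events and $\Omega$ as functions of $Y$, through $\varepsilon=Y-\mu$.

Under the law $\mathbb P_m$, let $Y=\mu+m+\varepsilon'$ with $\varepsilon'$ standard normal. Such changes of measure are familiar from scan statistics (Siegmund and Yakir, 2000). The class $\mathcal D=\mathcal F_m-\mu-m$ has $\mathcal W+\Lambda=O(h^2)$. Indeed, moving the extra change-point alters $O(h|I|/u^2)$ coordinates by $O(u|I|^{-1/2})$. This adds $O(h)$ to $\Lambda$ and, by Doob's inequality, $O(\sqrt h)$ to $\mathcal W$. Each of the other changes adds $O(h^2)$ to $\mathcal W+\Lambda$.

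Apply Lemma 5 as in Step 1. On $\mathcal A_m$, the difference $\operatorname{CV}(K+1)-\sum_i|\varepsilon_i'|$ coincides with a variable whose $L_1(\mathbb P_m)$ norm is $O(h^2)$. Furthermore, $\sum_i(|Y_i-\mu_i|-|\varepsilon'_i|)$ has mean $(1+o(1))\kappa u^2/2$ and variance at most $u^2$ under $\mathbb P_m$.

Fix $\eta>0$ and let $\mathcal B=\{|\Omega+\kappa u^2/2|>\eta u^2\}$. The Markov and Chebyshev inequalities give $\mathbb P_m(\mathcal A_m\cap\mathcal B)=O(h^2/u^2)$, uniformly in $m$. On $\mathcal A_m$,
$$\frac{d\mathbb P}{d\mathbb P_m}=\exp\{-u\varsigma Z(I)+u^2/2\}\le he^{-u^2/2}.$$
Since $Te^{-u^2/2}=\sqrt{2\pi}/u$,
$$\mathbb P(\mathcal B)\le o(1)+O(Tu^2)\,he^{-u^2/2}\,O(h^2/u^2)=o(1)+O(h^3/u)\to0.$$
Hence $\Omega/a\to-\kappa$ in probability. ∎

## S4. Proof of Theorem 3

If $V=o(a)$, consistency follows from Theorem 1 after rescaling. If $V/a\to\infty$, Theorem 2 shows that w.h.p. $\operatorname{CV}(K+1)<\operatorname{CV}(K)$, so $\hat K\ne K$.

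If $V$ is not $o(a)$, then $V/a\to\theta\in(0,\infty]$ along a subsequence. Along it, Theorem 2 gives $\liminf\mathbb P(\hat K\ne K)\ge\mathbb P(D_\theta<1/2)$. It remains to show that this is positive for finite $\theta$.

Condition on $x_2,x_3,\dots$. Then $x_1-x_2$ is standard exponential. As $x_1\to\infty$ we have $\zeta_{j^*}\to\zeta_1$, and the sum in (17) decreases. By dominated convergence, $D_\theta\to b^{-1}\mathbb E\zeta_1=0$. So $D_\theta<1/2$ whenever $x_1-x_2$ is large enough, and this has positive probability. ∎
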